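\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newcommand{\Div}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ve}{\mathbf{v}}
\newcommand{\ue}{\mathbf{u}}
\newcommand{\ze}{\mathbf{z}}
\newcommand{\Ve}{\mathbf{V}}
\newcommand{\Ye}{\mathbf{Y}}
\newcommand{\Ze}{\mathbf{Z}}
\newcommand{\no}{\mathbf{n}}
\newcommand{\je}{\mathbf{j}}
\newcommand{\bJ}{\tilde{\mathbf{J}}}
\newcommand{\md}{\partial_t^{\bullet}}
\newcommand{\mo}{\partial_t^{\circ}}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
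\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{assumption}[definition]{Assumption}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp interface limit with surfactants]{Sharp Interface Limit of Diffuse Interface Two-phase Flow Models with Soluble Surfactants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Model C of Garcke, Lam and Stinner and its variant, Model D, approximate the classical free boundary problem for two-phase flow with a soluble surfactant, including Marangoni stress, adsorption and surface diffusion. The result holds in two and three dimensions, for a mobility proportional to the interface width $\eps$, as long as the free boundary problem has a smooth solution. The error is at most of order $\eps^{1/2}|\log\eps|^{3/2}$. For Model D with equal densities it covers every weak solution with well-prepared data, and such solutions exist globally in time. For Model C, and for unequal densities, it holds while the chemical potential, respectively the density, stays in a fixed physical range. The main step is to approximate the diffuse interface by a graph that is Lipschitz in space and time, and to move the kinks of the limit solution onto this graph. A relative energy estimate then closes for both models at once.

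\vspace{1ex}
\noindent\textbf{Keywords:} Two-phase flows, surfactants, Marangoni effect, sharp interface limit, relative energy, Lipschitz truncation\\
\textbf{AMS-Classification:} 35B25, 35Q35, 35R35, 76D45, 76T06
\end{abstract}
\maketitle

\section{Introduction and main result}
A surfactant dissolved in two immiscible liquids collects on the interface between them and lowers its tension. Wherever the coverage is uneven, the interface drags the liquids along tangentially. This Marangoni stress moves the surfactant in turn, and the resulting feedback shapes the behavior of emulsions and foams.

The classical description of such flows is a free boundary problem for a moving hypersurface \cite{BKP,BPS}. Diffuse interface models spread this hypersurface over a layer of width $\eps$. They stay meaningful when drops merge or split, and computations use them as a substitute for the free boundary problem. We are concerned with justifying this substitution.

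Garcke, Lam and Stinner \cite{GLS} derived diffuse interface models that obey an energy law. For instantaneous adsorption from both fluids and mobility $m=m_0\eps$, their Model C reads
\begin{subequations}\label{C}
\begin{align}
\partial_t(\rho\ve)+\Div\big(\ve\otimes(\rho\ve+\bJ)-2\eta(\varphi)D\ve\big)+\nabla p&=\Div\big(\sigma(q)(\delta\,\mathrm{Id}-\eps\nabla\varphi\otimes\nabla\varphi)\big),\label{C1}\\
\Div\ve=0,\qquad\md\varphi&=m\Delta\mu,\label{C2}\\
-\eps\Div(\sigma(q)\nabla\varphi)+\tfrac1\eps\sigma(q)W'(\varphi)&=\mu-\zeta'(\varphi)(\omega^+-\omega^-)(q),\label{C3}\\
\md\big(c_\Gamma(q)\delta+g(\varphi,q)\big)&=\Div\big((M(\varphi,q)+M_\Gamma(q)\delta)\nabla q\big)\label{C4}
\end{align}
\end{subequations}
in $\Omega\times(0,T)$, with $\ve=0$ and $\partial_n\varphi=\partial_n\mu=\partial_nq=0$ on $\partial\Omega$. Here $\ve$ is the velocity, $D\ve$ its symmetric gradient and $\md=\partial_t+\ve\cdot\nabla$. The order parameter $\varphi$ has chemical potential $\mu$, the surfactant has chemical potential $q$, and
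\[
\delta=\tfrac\eps2|\nabla\varphi|^2+\tfrac1\eps W(\varphi),\qquad
\rho=\tfrac{1+\varphi}2\rho^++\tfrac{1-\varphi}2\rho^-,\qquad
\bJ=-\tfrac{\rho^+-\rho^-}2m\nabla\mu .
\]
The surface tension is $\sigma(q)$ and the surface concentration is $c_\Gamma=-\sigma'$. The bulk concentrations are $g^\pm=-(\omega^\pm)'$, where $\omega^\pm=G^\pm(g^\pm)-qg^\pm$ comes from the bulk free energies $G^\pm$. They are interpolated by $g(\varphi,q)=\zeta(\varphi)g^+(q)+(1-\zeta(\varphi))g^-(q)$.

Abels and Chen \cite{AC} recently proved local well-posedness of Model C, and of Model D below, for fixed $\eps$. A different surfactant model is analyzed in \cite{GOW}. The limit $\eps\to0$ of Models C and D has been identified by formal asymptotic expansions \cite{AGLW,GLS}, and we know of no published proof. There are rigorous results for bulk--surface equations on a prescribed interface \cite{ALS}, and for flows without surfactant. For the latter, Abels and Lengeler \cite{AL} obtained varifold solutions from Navier--Stokes/Cahn--Hilliard systems with $m\gg\eps$, and Abels and Marquardt \cite{AM} treated a planar Stokes/Cahn--Hilliard system with constant mobility. For Navier--Stokes/Allen--Cahn systems we refer to \cite{AFLM,AFM,HL}. The work closest to ours is that of Abels, Fischer and Moser \cite{AFM}, who derive classical two-phase flow with equal viscosities and constant surface tension.

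\subsection{Model D and the limit system}
Abels, Garcke, Lam and Weber \cite{AGLW} proposed a variant in which $q$ does not multiply the gradient energy. In this Model D the right-hand side of \eqref{C1} is $-\Div(\eps\nabla\varphi\otimes\nabla\varphi)$, and \eqref{C3}--\eqref{C4} are replaced by
\begin{subequations}\label{D}
\begin{align}
-\eps\Delta\varphi+\tfrac1\eps B(q)W'(\varphi)&=\mu-\zeta'(\varphi)(\omega^+-\omega^-)(q),\\
\md\big(-\tfrac1\eps B'(q)W(\varphi)+g(\varphi,q)\big)&=\Div\big((M(\varphi,q)+\tfrac2\eps\widehat M(q)W_0(\varphi))\nabla q\big).
\end{align}
\end{subequations}
In the physical range of $q$ one has $B=\sigma^2$ and $\widehat M=\sigma M_\Gamma$. The function $W_0$ is $W$ or a truncation of it. Global weak solutions were constructed by Abels, Garcke and Weber \cite{AGW}.

Both models are expected to converge to the following problem for a velocity $\ue$, a pressure $\pi$, a chemical potential $\bar q$, and phases $\Omega_t^\pm$ separated by $\Gamma_t$:
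\begin{subequations}\label{S}
\begin{align}
\rho^\pm\mo\ue=\Div\mathsf T^\pm,\quad\Div\ue=0,\quad\mo g^\pm(\bar q)&=\Div\je^\pm&&\text{in }\Omega^\pm_t,\label{S1}\\
\jump{\ue}=0,\quad\jump{\bar q}=0,\quad V_\Gamma&=\ue\cdot\no&&\text{on }\Gamma_t,\label{S2}\\
-\jump{\mathsf T}\no&=\nabla_\Gamma\sigma(\bar q)-\sigma(\bar q)(\Div_\Gamma\no)\no&&\text{on }\Gamma_t,\label{S3}\\
\mo c_\Gamma(\bar q)+c_\Gamma(\bar q)\Div_\Gamma\ue&=\Div_\Gamma(M_\Gamma(\bar q)\nabla_\Gamma\bar q)+\jump{\je}\cdot\no&&\text{on }\Gamma_t,\label{S4}
\end{align}
\end{subequations}
with $\ue=0$ and $\partial_n\bar q=0$ on $\partial\Omega$. Here $\mo=\partial_t+\ue\cdot\nabla$, $\mathsf T^\pm=2\eta(\pm1)D\ue-\pi\,\mathrm{Id}$ and $\je^\pm=M(\pm1,\bar q)\nabla\bar q$. The normal $\no$ points into $\Omega_t^+$, $V_\Gamma$ is the normal velocity, and $\jump f=f^+-f^-$.

\subsection{Main results}
The following hypotheses are common to both models.

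\begin{assumption}\label{ass}
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item $\Omega\subset\R^d$, $d=2,3$, is a smooth bounded domain, and $m_0,\rho^\pm>0$.
\item $W$ is smooth, $W(\pm1)=0$, $W''(\pm1)>0$, $W>0$ elsewhere, and $\int_{-1}^1\sqrt{2W}=1$. The function $\zeta\colon\R\to[0,1]$ is smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$.
\item $\eta$, $M$ and $(g^\pm)'$ are Lipschitz and lie between positive constants. The functions $M(\pm1,\cdot)$ and $\omega^\pm$ are smooth, and $\omega^+-\omega^-$ is bounded. On a compact interval $I$, the functions $\sigma>0$ and $M_\Gamma\ge0$ are smooth.
\item Problem \eqref{S} has a solution on $[0,T]$ that is smooth up to the boundary in each phase. Here $\Gamma_t=\partial\Omega_t^+\subset\Omega$ is a smoothly evolving closed hypersurface, and $\bar q$ takes values in the interior of $I$.
\end{enumerate}
\end{assumption}

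Let $s$ be the signed distance to $\Gamma_t$, positive in $\Omega_t^+$, and let $\no=\nabla s$ and $\chi=\one_{\{s>0\}}$. Fix $\ell>0$ such that $\{|s|\le4\ell\}$ is a tubular neighborhood contained in $\Omega$. Put $\xi=\phi(s)\no$, where $\phi\in C_c^\infty((-\ell,\ell);[0,1])$ and $1-\phi(s)$ is comparable to $s^2$ on $[-\ell,\ell]$. Let $\hat q$ be a smooth $I$-valued function that, for $|s|<3\ell$, extends $\bar q|_{\Gamma_t}$ constantly along normal lines.

Set $A=B=\sigma$ for Model C and $A=1$ for Model D, so that $\sigma=\sqrt{AB}$ on $I$ in both cases. Write $\psi=\psi(\varphi)=\int_{-1}^\varphi\sqrt{2W}\,\one_{[-1,1]}\in[0,1]$. For $Q\in I$ define
\[
e_Q=\tfrac\eps2A(Q)|\nabla\varphi|^2+\tfrac1\eps B(Q)W(\varphi)-\sigma(Q)\xi\cdot\nabla\psi\ \ge0,\qquad
\fe_Q=e_Q+\delta\min\{|q-Q|^2,1\}.
\]
The distance between a diffuse solution and the solution of \eqref{S} is measured by
\[
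E(t)=\int_\Omega|\ve-\ue|^2+|q-\bar q|^2+\fe_{\hat q}\,dx .
\]
Weak solutions are defined in Definition \ref{def:weak}. Fix $0<\rho_*\le\rho^\pm\le\rho^*$. We call a weak solution \emph{admissible} if, initially and almost everywhere, $\rho_*\le\rho(\varphi)\le\rho^*$ and, in the case of Model C, $q\in I$.

\begin{assumption}[Model C]\label{assC}
\begin{enumerate}[label=(I.A\arabic*),leftmargin=*]
\item $\sigma''<0$ and $M_\Gamma>0$ on $I$.
\item $W'(\varphi)-k\varphi$ is bounded for some $k>0$.
\end{enumerate}
\end{assumption}

\begin{theorem}[Sharp interface limit of Model C]\label{thmC}
Let Assumptions \ref{ass} and \ref{assC} hold. There are $C,c_0,\eps_0>0$ with the following property. If $0<\eps\le\eps_0$ and $(\ve,\varphi,\mu,q)$ is an admissible weak solution of Model C on $[0,T']$, $T'\le T$, with
\begin{equation}\label{prep}
E(0)\le c_0\eps^{3/4},\qquad\|\psi(\varphi_0)-\chi(0)\|_{L^1(\Omega)}\le c_0,
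\end{equation}
then for almost every $t\in(0,T')$
\begin{equation}\label{main}
E(t)+\|\psi(\varphi(t))-\chi(t)\|_{L^1(\Omega)}^2\le C\big(E(0)+\eps|\log\eps|^3\big).
\end{equation}
\end{theorem}

\begin{assumption}[Model D]\label{assD}
\begin{enumerate}[label=(II.A\arabic*),leftmargin=*]
\item $B\in C^\infty(\R)$, and $B''\le0$ has compact support. On $I$ we have $B=\sigma^2$ and $B''<0$.
\item $W'$ is bounded and $W(\varphi)\ge|\varphi|/C-C$ for some $C>0$.
\item $W_0$ is continuous, $0\le W_0\le W$, and $W_0=W$ on $[-1,1]$. The function $\widehat M$ is Lipschitz, equals $\sigma M_\Gamma$ on $I$, and either vanishes identically or lies between positive constants.
\end{enumerate}
\end{assumption}

\begin{theorem}[Sharp interface limit of Model D]\label{thmD}
Let Assumptions \ref{ass} and \ref{assD} hold.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The assertion of Theorem \ref{thmC} holds for Model D. If $\rho^+=\rho^-$, every weak solution is admissible.
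\item Let $\rho^+=\rho^-$ and $\omega^+=\omega^-$. Suppose, as in \cite{AGW}, that $0\in I$, $W_0$ is bounded, $q\,(g^+)'(q)$ is strictly increasing, and $B(q)-qB'(q)$ takes one value for all large $|q|$. Then for all small $\eps$ there are weak solutions on $[0,T]$ with $\ve_0=\ue(0)$, $q_0=\bar q(0)$ and
\[
\operatorname*{ess\,sup}_{0<t<T}\big(\|\ve-\ue\|_{L^2}+\|q-\bar q\|_{L^2}+\|\psi(\varphi)-\chi\|_{L^1}\big)\le C\eps^{1/2}|\log\eps|^{3/2}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:data}
Well-prepared data exist for both models. Let $\theta_0'=\sqrt{2W(\theta_0)}$ and $\theta_0(0)=0$. Take $\ve_0=\ue(0)$, $q_0=\bar q(0)$ and $\varphi_0=\theta_0(\sqrt{B(\hat q)/A(\hat q)}\,s/\eps)$, glued smoothly to $\pm1$ in $\{\ell/2<|s|<\ell\}$. By \eqref{coer} below, $\fe_{\hat q}\le Cs^2\delta$ up to exponentially small terms. Hence $E(0)\le C\eps^2$, and \eqref{prep} holds.
\end{remark}

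\begin{remark}
The estimate also identifies the interfacial quantities. By \eqref{coer}, the adsorbed surfactant and the capillary stress $\eps A(q)\nabla\varphi\otimes\nabla\varphi$ differ by $O(\sqrt{\delta\fe_{\hat q}})$ from $c_\Gamma(\hat q)\,\xi\cdot\nabla\psi$ and $\sigma(\hat q)\,\xi\otimes\xi\,(\xi\cdot\nabla\psi)$. Integration by parts shows that they converge in $C^1(\overline\Omega)'$ to $c_\Gamma(\bar q)\mathcal H^{d-1}|_{\Gamma_t}$ and $\sigma(\bar q)\no\otimes\no\,\mathcal H^{d-1}|_{\Gamma_t}$, at the rate given by the square root of \eqref{main}.
\end{remark}

\begin{remark}
Two things are assumed and not proved. The first is the smooth limit solution in (A4). This hypothesis is customary; see \cite{BKP,BPS} for well-posedness with a surfactant soluble in one phase. The second concerns Model C and unequal densities: we do not show that admissible solutions exist on a time interval independent of $\eps$. In these cases the theorems apply up to the time at which a solution leaves the prescribed range. Some restriction is natural for Model C, because $\sigma$ is negative at large $q$ for the usual isotherms, and \eqref{C2}--\eqref{C3} is then backward parabolic. Finally, the growth conditions on $W$ play no role for solutions with $\varphi$ bounded uniformly in $\eps$, since $W$ can then be modified at infinity.
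\end{remark}

\noindent\textbf{Structure of the proofs:} We use the relative energy method. Its version for interfaces is due to Fischer and Hensel \cite{FH}, and its version for phase fields to Fischer, Laux and Simon \cite{FLS}. The obstacle here is that $\ue$ and $\bar q$ have kinks on $\Gamma_t$. The Marangoni stress produces a kink in $\ue$ even for equal viscosities. Comparing with $(\ue,\bar q)$ therefore gives errors of size $\sqrt E$, for which Gronwall's lemma is useless. Surface diffusion is worse: it acts in all directions with strength $1/\eps$, so the comparison function for $q$ must be flat across the actual diffuse layer, whose position is unknown.

We measure this position by a height function over $\Gamma_t$, as in \cite{FH}, where such a function is used to compensate a jump in viscosity. Our main observation is that for $m=m_0\eps$ the dissipation controls the time derivative of this height well enough to permit a Lipschitz truncation in space and time. We then build comparison fields that are smooth in a strip of width $O(\eps|\log\eps|)$ around the resulting graph and have their kinks just outside it. Within the strip, all first-order errors cancel by \eqref{S3}--\eqref{S4}, except for a multiple of the defect in equipartition of energy. We bound this defect by an inner variation centered on the graph, an idea from \cite{AFM}.

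Section \ref{sec:pre} puts both models into one form and collects tools. Section \ref{sec:C} proves Theorem \ref{thmC}, using Model C only through four structural properties. Section \ref{sec:D} verifies these properties for Model D.

\section{Notation and Preliminaries}\label{sec:pre}
The constants in $C$, $\lesssim$, $\simeq$ and $O(\cdot)$ depend only on the objects fixed above. They never depend on $\eps$, on the diffuse solution, or on the parameter $L$ introduced later. We take $\eps$ small. Norms $\|\cdot\|_p$ are spatial $L^p$-norms, and integrals without a domain or differential are over $\Omega$. We abbreviate $e=e_{\hat q}$, $\fe=\fe_{\hat q}$ and $\eps_*=\eps|\log\eps|^3$.

\textbf{A common form of the models:} Put
\begin{gather*}
\omega_\delta=\tfrac\eps2A(q)|\nabla\varphi|^2+\tfrac1\eps B(q)W(\varphi),\qquad
\omega_b=\zeta(\varphi)\omega^+(q)+(1-\zeta(\varphi))\omega^-(q),\\
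\omega=\omega_\delta+\omega_b,\qquad c_\delta=-\partial_q\omega_\delta,\qquad c=-\partial_q\omega=c_\delta+g,\qquad a=M+a_\delta,
\end{gather*}
where $a_\delta=M_\Gamma(q)\delta$ for Model C and $a_\delta=\frac2\eps\widehat M(q)W_0(\varphi)$ for Model D. The energy and its dissipation are
\[
\mathcal E=\int\tfrac12\rho|\ve|^2+\omega+qc,\qquad\cD_0=\int2\eta|D\ve|^2+m|\nabla\mu|^2+a|\nabla q|^2 .
\]

\begin{definition}\label{def:weak}
A weak solution on $[0,T']$ with data $(\ve_0,\varphi_0,q_0)\in L^2_\sigma\times H^1\times L^2$ consists of
\[
\ve\in L^\infty(L^2_\sigma)\cap L^2(H^1_0),\quad\varphi\in L^\infty(H^1)\cap L^2(H^2),\quad\mu\in L^2(H^1),\quad q\in L^\infty(L^2)\cap L^2(H^1)
\]
with the following properties. We have $\partial_n\varphi=0$ on $\partial\Omega$ and $\mu=-\eps\Div(A(q)\nabla\varphi)+\frac1\eps B(q)W'(\varphi)+\partial_\varphi\omega_b$. For almost every $t$, $\mathcal E(t)+\int_0^t\cD_0\,d\tau\le\mathcal E(0)$ and
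\begin{align*}
\Big[\int\rho\ve\cdot\Ve\Big]_0^t&=\int_0^t\!\!\int\rho\ve\cdot\partial_t\Ve+\big(\ve\otimes(\rho\ve+\bJ)-2\eta D\ve+\eps A(q)\nabla\varphi\otimes\nabla\varphi\big):\nabla\Ve\,d\tau,\\
\Big[\int\varphi Q\Big]_0^t&=\int_0^t\!\!\int\varphi\,\md Q-m\nabla\mu\cdot\nabla Q\,d\tau,\qquad
\Big[\int cQ\Big]_0^t=\int_0^t\!\!\int c\,\md Q-a\nabla q\cdot\nabla Q\,d\tau
\end{align*}
for all smooth $Q$ and all smooth solenoidal $\Ve$ with compact support in space.
\end{definition}

By approximation these identities extend to Lipschitz test functions, with $\Ve$ solenoidal and zero on $\partial\Omega$. The exceptional set of times can be chosen independently of the test functions. Since $\partial_t\varphi\in L^2((H^1)')$, we have $\varphi\in C([0,T'];L^2)$ and
\begin{equation}\label{chain}
\frac d{dt}\int F(\varphi)f=\int F(\varphi)\md f-m\nabla\mu\cdot\nabla(F'(\varphi)f)
\end{equation}
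for Lipschitz $f$ and $F\in W^{2,\infty}(\R)$. Multiplying the equation for $\mu$ by $\mathbf X\cdot\nabla\varphi$ gives
\begin{equation}\label{stress}
\int\big(\omega_\delta\mathrm{Id}-\eps A(q)\nabla\varphi\otimes\nabla\varphi\big):\nabla\mathbf X=\int c_\delta\mathbf X\cdot\nabla q-(\mu-\partial_\varphi\omega_b)\mathbf X\cdot\nabla\varphi
\end{equation}
for compactly supported Lipschitz fields $\mathbf X$. Note that $|\zeta'|\lesssim\psi'$, so $|\partial_\varphi\omega_b||\nabla\varphi|\lesssim|\nabla\psi|\le\delta$.

\textbf{Normal coordinates:} Let $\Sigma=\Gamma_0$, and let $X_0(\cdot,t)\colon\Sigma\to\Gamma_t$ be the flow of $\ue$. We use the coordinates $X(y,s,t)=X_0(y,t)+s\,\no(X_0(y,t),t)$. Then $|\partial_tX-\ue|+|\mo s|\lesssim|s|$. Functions on $\Sigma$ are extended to $\{|s|<4\ell\}$ independently of $s$, and by zero beyond. The \emph{line} over $y$ is $\{X(y,s,t):|s|<3\ell\}$, and $\int\cdots ds$ denotes integration along it. We write $\cM f$ for the maximal function of $|f|$ on $\Sigma$. The fundamental theorem of calculus and Fubini's theorem give
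\begin{gather}
\big\|\sup\nolimits_{|s|<3\ell}|f|\big\|_{L^2(\Sigma)}\lesssim\|f\|_{H^1(\Omega)},\label{sup}\\
\int_{-2\ell}^{2\ell}\tau^{-d}\int_{B_\tau(X(y,s,t))}|f|\,dx\,ds\lesssim\tau^{1-d}\int_{B_{C\tau}(y)}\int|f|\,ds\,dy'\qquad(0<\tau\le\eps).\label{avg}
\end{gather}

Let $\ue^\pm,q^\pm,\mathsf T^\pm,\je^\pm$ be smooth extensions from $\Omega^\pm_t$ to $\overline\Omega$, with $\je^+=0$ near $\partial\Omega$. We can arrange that for $|s|<3\ell$
\begin{equation}\label{kink}
\Div\ue^\pm=0,\qquad\ue^+-\ue^-=\Div(s^2\mathsf K),\qquad q^\pm=\hat q\pm k^\pm s,
\end{equation}
with smooth $k^\pm$ and a smooth skew-symmetric $\mathsf K$. Indeed, let $U^y,U^s$ be the coordinate components of a field, multiplied by the Jacobian. The field is solenoidal if $\partial_sU^s+\Div_\Sigma U^y=0$. So we extend $U^y$ smoothly and solve for $U^s$. For the field $\ue^+-\ue^-$, which vanishes at $s=0$, the function $P=\int_0^sU^y$ is $O(s^2)$, and $U^y=\partial_sP$, $U^s=-\Div_\Sigma P$. This is the second identity in \eqref{kink}.

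\textbf{The excess:} For $Q\in I$ put
\[
\Ye=\sqrt{\eps A(Q)}\,\nabla\varphi,\qquad S=\sqrt{2B(Q)W(\varphi)/\eps},\qquad\Ze=\Ye-S\xi,
\]
so that $|\Ye|^2+S^2\simeq\delta$. Where $|\varphi|<1$ we have $\sigma(Q)\nabla\psi=S\Ye$ and $2e_Q=|\Ze|^2+(1-|\xi|^2)S^2$. Elsewhere $\nabla\psi=0$ and $e_Q\simeq\delta$. Hence
\begin{equation}\label{coer}
e_Q\simeq|\Ze|^2+\big(s^2+\one_{\{|\varphi|\ge1\}}\big)\delta .
\end{equation}
In particular, the components of $\sqrt\eps\nabla\varphi$ orthogonal to $\no$ are $O(\sqrt{e_Q})$. Also $\partial_s\psi\ge C^{-1}\delta-Ce_Q$, because $S\Ye\cdot\no=\phi(s)S^2+S\Ze\cdot\no$. So for every measurable $I$-valued $Q$, on almost every line,
\begin{equation}\label{line}
C^{-1}\int_{s_1}^{s_2}\delta\,ds\le\psi(s_2)-\psi(s_1)+C\int_{s_1}^{s_2}e_Q\,ds\qquad(s_1<s_2).
\end{equation}
Consequently, for bounded $f\ge0$ on $\Sigma$,
\begin{equation}\label{proj}
\int_{\{|s|<3\ell\}}f\delta\lesssim\|f\|_{L^1(\Sigma)}+\|f\|_\infty\int e_Q .
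\end{equation}
In both models $w_*=(|\varphi|-2)_+\lesssim W(\varphi)$. If $E\lesssim1$, then \eqref{coer}, Sobolev's inequality and interpolation give
\begin{equation}\label{big}
\|w_*\|_1\lesssim\eps E,\qquad\|w_*\|_6^2\lesssim E/\eps,\qquad\|w_*\|_2^2\lesssim\eps^{1/5}E^{7/5}.
\end{equation}

\textbf{Two approximation lemmas:} The first is the Lipschitz truncation of Acerbi and Fusco \cite{AF}. The second uses Lieberman's regularized distance \cite{Lie}. Let $\theta\ge0$ be a mollifier supported in the unit ball of $\R^d$.

\begin{lemma}\label{lem:trunc}
Let $J$ be an interval of length at least $1$, let $F\in W^{1,1}(\Sigma\times J)$ with $|F|\le2\ell$, and let $\kappa_0\in(0,\ell/2)$. There is a $C_0$-Lipschitz function $f$ with $|f|\le\kappa_0$ such that, whenever $|\nabla F|\le f'+f''$ with $f',f''\ge0$,
\[
|\{f\ne F\}|+\|f\|_{H^1}^2\le C(\kappa_0)\big(\|F\|_{L^2}^2+\|f'\|_{L^2}^2+\|f''\|_{L^1}\big).
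\]
Here the gradient and all norms refer to $\Sigma\times J$. The constants do not depend on $J$, and $C_0$ does not depend on $\kappa_0$.
\end{lemma}
\begin{proof}
Let $U$ be the set of Lebesgue points at which the maximal function of $|\nabla F|$ is at most $1$. Then $F|_U$ is $C_0$-Lipschitz. For nearby points this follows from Poincar\'e's inequality, and for distant points from the bound on $F$. Extend $F|_U$ with the same constant and truncate at $\pm\kappa_0$. The weak-type maximal inequalities in $L^2$ and $L^1$, together with Chebyshev's inequality for $\{|F|>\kappa_0\}$, bound $|\{f\ne F\}|$. Almost everywhere on $\{f=F\}$ we have $|\nabla f|^2\lesssim\min\{|\nabla F|,1\}^2\lesssim f'^2+f''$. On the complement, $f$ and $\nabla f$ are bounded.
\end{proof}

\begin{lemma}\label{lem:reg}
Let $h\colon\Sigma\times[0,t]\to[-\ell,\ell]$ be Lipschitz with $|\nabla h|\le C_0$. Put
\[
s_h=s-h,\qquad N_0=\cM h,\qquad N_1=N_0+\cM\nabla h,\qquad N_2=N_1+\cM\partial_th .
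\]
On $\{|s|<2\ell\}$ there is a Lipschitz function $\tilde s$ with the sign of $s_h$ and $\frac23|s_h|\le|\tilde s|\le2|s_h|$, such that $w=s-\tilde s$ satisfies
\[
|w|+|\tilde s||\nabla w|\lesssim N_0,\qquad|\nabla w|+|\tilde s||\nabla^2w|\lesssim N_1,\qquad|\partial_tw|+|\tilde s||\partial_t\nabla w|\lesssim N_2 .
\]
\end{lemma}
\begin{proof}
Let $F(x,t,\tau)=\int h(x-\kappa\tau x',t)\theta(x')\,dx'$ for $|\tau|\le3\ell$. Choose $\kappa\le\frac13$ so small that $|\partial_\tau F|\le\frac12$. The equation $\tilde s=s-F(x,t,\tilde s)$ then has a unique solution, and $|\tilde s-s_h|\le\frac12|\tilde s|$. Write $\partial$ for derivatives in $(x,\tau)$. Placing at most one derivative on $\theta$ gives
\[
|F|+|\tau||\partial F|\lesssim N_0,\qquad|\partial F|+|\tau||\partial^2F|\lesssim N_1,\qquad|\partial_tF|+|\tau||\partial\partial_tF|\lesssim N_2 .
\]
We have $(1+\partial_\tau F)\nabla w=\nabla_xF+\partial_\tau F\,\no$, and the analogous identity for $\partial_tw$. Differentiating once more where $\tilde s\ne0$ and using $N_1\lesssim1$ proves the estimates.
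\end{proof}

\section{The sharp interface limit of Model C}\label{sec:C}
\subsection{Proof of Theorem \ref{thmC}}
For $Q\in I$, let $\omega(Q)$ denote $\omega$ with $q$ replaced by $Q$. Define
\begin{gather*}
R_Q=\omega(q)-\omega(Q)+c\,(q-Q)=\int_Q^q-\partial_q^2\omega(\tau)\,(\tau-Q)\,d\tau,\\
\je_\Gamma=M_\Gamma(\hat q)\nabla\hat q,\qquad\je_\delta=(\xi\cdot\nabla\psi)\je_\Gamma-(\je_\Gamma\cdot\nabla\psi)\xi,\qquad
\Theta=\int|\omega_\delta|+|c_\delta||\nabla q|,\\
\Upsilon=\eps^{-1/2}+\eps^{-9/10}E^{7/10},\qquad\cN^2=E\,(1+\cD_0+\eps^{-3/4}E).
\end{gather*}
With a small constant $\kappa_1>0$, fixed in Section \ref{sec:layer}, we consider times at which
\begin{equation}\label{close}
E+\int\delta\lesssim1,\qquad\|\psi-\chi\|_1\le\kappa_1 .
\end{equation}
Everything specific to Model C is contained in the next lemma, which is proved in Section \ref{sec:layer}.

\begin{lemma}\label{lem:S}
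Let $\delta^\sharp=\delta$. For $I$-valued $Q$ and $r=q-Q$, properties (S1) and (S2) hold pointwise, and (S3) and (S4) hold at almost all times satisfying \eqref{close}.
\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item $A(q)\simeq1$, \ $|\nabla\psi|+|c_\delta|\lesssim\delta^\sharp\lesssim\delta$, \ $\eps^{-1}|B(q)|W\lesssim\delta+|r|\delta^\sharp$, \ $R_Q\ge0$, and $e_Q+R_Q\simeq r^2+\fe_Q$.
\item $a_\delta\lesssim\delta$ and $|a_\delta\nabla\hat q-\je_\delta|^2\lesssim a\,\fe$.
\item If $|\nabla Q|\lesssim1$, then $\Theta\lesssim1+\Upsilon\big(\|r\|_{H^1}^2+\int a|\nabla r|^2\big)^{1/2}$.
\item If $\cB\subset\Omega$ and $\int_\cB\delta\lesssim E$, then $\|\one_\cB\delta^\sharp\|_{6/5}\lesssim\cN$.
\end{enumerate}
\end{lemma}

Fix a constant $q_*\in I$. The integral $\int c$ is conserved, and $\mathcal E-q_*\int c=\int\frac12\rho|\ve|^2+R_{q_*}+\omega(q_*)$. By (S1) this quantity is comparable to $\int|\ve|^2+q^2+\delta$, up to additive constants. Moreover $\int\delta\lesssim\int e-\int\psi\Div(\sigma(\hat q)\xi)\lesssim E+1$, in particular at $t=0$. The energy inequality therefore gives
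\begin{equation}\label{apriori}
\operatorname*{ess\,sup}_{t}\Big(E+\int\delta\Big)+\int_0^{T'}\cD_0\,dt\lesssim1 .
\end{equation}
Let $c_0<\kappa_1$, and let $t_*>0$ be the largest time such that $\|\psi-\chi\|_1\le\kappa_1$ on $[0,t_*]$. Until the end of this section we work on $[0,t_*]$, where \eqref{close} holds.

\textbf{Comparison fields:} With $\theta_\eps=\eps^{-d}\theta(\cdot/\eps)$, the height of the diffuse interface is
\[
H(y,t)=\int_{-2\ell}^{2\ell}\big(\one_{\{s>0\}}-(\theta_\eps*\psi)(X(y,s,t),t)\big)\,ds .
\]
Put $\lambda=K_0\eps|\log\eps|$, where $K_0$ is fixed in Lemma \ref{lem:lines}. For $L\ge1$, an \emph{$L$-height} is a function $h$ on $\Sigma\times[0,t]$ with $|h|\le\kappa_0$, $|\nabla h|\le C_0$ and $|\partial_th|\le C_0L$. Here $\kappa_0$ is a small constant fixed in Lemma \ref{lem:fields}.

Choose a smooth $\Phi$ with $\Phi=0$ on $(-\infty,2\lambda]$, $\Phi'=1$ on $[3\lambda,\infty)$, $0\le\Phi'\le1$ and $|\Phi''|\lesssim1/\lambda$. Let $\vartheta(s)$ be a cut-off function that equals $1$ for $|s|\le\ell$ and is supported in $|s|<2\ell$. With $s_\pm=\max\{\pm s,0\}$ and $\tilde s$ from Lemma \ref{lem:reg}, we define
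\begin{equation}\label{VQ}
\begin{aligned}
\Ve&=\ue+\Div\big(\vartheta\,(\Phi(\tilde s)^2-s_+^2)\,\mathsf K\big),&\ze&=\ve-\Ve,\\
Q&=\bar q+\vartheta\big(k^+(\Phi(\tilde s)-s_+)+k^-(\Phi(-\tilde s)-s_-)\big),&r&=q-Q .
\end{aligned}
\end{equation}
The \emph{strip} is $\cS=\{|s_h|<\lambda\}$, and $\tilde\chi=\one_{\{s_h>0\}}$. Finally, let
\begin{align*}
\cD&=\|\ze\|_{H^1}^2+\|r\|_{H^1}^2+\int a|\nabla r|^2+\eps\|\nabla\mu\|_2^2,\\
\cP&=\cN^2+\eps_*+|\{y:h\ne H\}|+\|h\|_{H^1(\Sigma)}^2+L^{-2}\|\partial_th\|_2^2,\\
\mathcal K(t)&=E(0)+\eps_*+\int_0^t\cN^2\,d\tau .
\end{align*}
The theorem follows from two propositions.

\begin{proposition}\label{prop1}
There is $L_0\ge1$ such that for all $L\ge L_0$ and $0<t\le t_*$ there is an $L$-height $h$ with
\[
\int_0^t\cP\,d\tau+L^{-1}\sup_{[0,t]}\|h\|_2^2\lesssim\mathcal K(t)+L^{-2}\int_0^t\cD\,d\tau .
\]
\end{proposition}

\begin{proposition}\label{prop2}
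For almost every $t\le t_*$, every $L\ge1$ and every $L$-height $h$,
\[
E(t)+\int_0^t\cD\,d\tau\lesssim E(0)+\eps_*+\sup_{[0,t]}\|h\|_2^2+\int_0^t\big(L\cP+\sqrt{\cP\cD}\big)\,d\tau .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmC}]
Since $\sqrt{\cP\cD}\le L\cP+L^{-1}\cD$, the propositions give
\[
E(t)+\int_0^t\cD\,d\tau\lesssim L\mathcal K(t)+L^{-1}\int_0^t\cD\,d\tau .
\]
We fix $L$ large enough to absorb the last term. Then $E\le C_1\mathcal K$ almost everywhere on $(0,t_*)$, and $\mathcal K$ does not involve $h$. As long as $C_1\mathcal K\le\eps^{3/4}$, we have $\mathcal K'=\cN^2\le C_1(2+\cD_0)\mathcal K$. By Gronwall's lemma and \eqref{apriori}, $\mathcal K\lesssim E(0)+\eps_*$ during this time. If $c_0$ and $\eps_0$ are small, this bound keeps $C_1\mathcal K$ below $\frac12\eps^{3/4}$, so it holds on all of $[0,t_*]$. Lemma \ref{lem:lines} below gives $\|\psi-\chi\|_1^2\lesssim E+\eps^2$. By continuity, $\|\psi-\chi\|_1\le\kappa_1/2$ on $[0,t_*]$. Hence $t_*=T'$, and \eqref{main} follows.
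\end{proof}

\subsection{Structure of the diffuse layer}\label{sec:layer}
In this subsection the time is fixed and satisfies \eqref{close}. Let
\[
\se(y)=\int e\,ds+\int_{\ell<|s|<3\ell}|\psi-\chi|\,ds,\qquad\cG=\{y\in\Sigma:\cM\se(y)\le\kappa_2\},
\]
with a small constant $\kappa_2$. Let $\cB$ be the part of $\Omega$ that is not covered by lines over $\cG$.

\begin{lemma}\label{lem:lines}
If $\kappa_1,\kappa_2$ are small and $K_0$ is large, then
\begin{gather}
\|\se\|_1+|\Sigma\setminus\cG|+\int_\cB\delta\lesssim E,\qquad\int\delta\,ds\lesssim1\ \text{ on }\cG,\label{bad}\\
\|H\|_2^2+\|\psi-\chi\|_1^2\lesssim E+\eps^2,\qquad\int\min\{\sqrt W,1\}\lesssim\lambda+\sqrt{\eps E}.\label{Hbound}
\end{gather}
Moreover, for every $L$-height $h$,
\begin{equation}\label{off}
\int_{\Omega\setminus\cS}\delta+\|\psi-\tilde\chi\|_1\lesssim E+\eps+|\{h\ne H\}|\lesssim\cP .
\end{equation}
\end{lemma}
\begin{proof}
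On each component of $\{|s|>\ell\}$ we have $|\nabla\psi|+\eps^{-1}\min\{\psi,1-\psi\}\lesssim\delta\lesssim e$. By Poincar\'e's inequality, $\psi$ is within $CE$ in $L^1$ of one of the constants $0,1$ there. For small $\kappa_1$ we can take this constant to be $\chi$. Thus
\[
\int_{\{|s|>\ell\}}|\psi-\chi|\lesssim E,\qquad\|\se\|_1\lesssim E .
\]
The maximal inequality, \eqref{line} and \eqref{proj} now give \eqref{bad}.

Consider a line over $y\in\cG$. For $|s|>\ell$ we have $|\psi-\chi|\lesssim\se\le\kappa_2$. So $\psi(s_0)=\frac12$ for some $|s_0|<\ell$. By \eqref{line}, $\psi\ge\frac14$ for $s>s_0$ and $\psi\le\frac34$ for $s<s_0$. Therefore
\begin{equation}\label{tail}
|\psi-\one_{\{s>s_0\}}|\lesssim W(\varphi)\le\eps\delta,\qquad\int|\psi-\one_{\{s>s_0\}}|\,ds\lesssim\eps .
\end{equation}
For $s>s_0$, \eqref{line} and \eqref{tail} show that $F(s)=\int_s^{3\ell}\delta$ satisfies $F\le C(1-\psi)+C\se\le-C\eps F'+C\se$. Hence $F(s)\lesssim\se+\exp(-(s-s_0)/(C\eps))$. The same argument applies for $s<s_0$. For large $K_0$ we obtain
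\begin{equation}\label{tail2}
\int_{|s-s_0|\ge\lambda/2}\delta\,ds\lesssim\se+\eps .
\end{equation}
By \eqref{tail}, $\psi$ varies by at least $\frac14$ within distance $C\eps$ of $s_0$. Since $\int s^2|\partial_s\psi|\,ds\lesssim\se$, it follows that $s_0^2\lesssim\se+\eps^2$.

Next, $|\theta_\eps*\psi-\psi|(x)\lesssim\int_0^\eps\tau^{-d}\int_{B_\tau(x)}|\nabla\psi|\,d\tau$. With \eqref{avg}, \eqref{line} and \eqref{tail} this yields
\[
|H-s_0|\lesssim\eps(1+\cM\se)\lesssim\eps .
\]
We integrate these estimates over $\cG$ and use \eqref{bad} and \eqref{proj} on the remaining lines. This proves \eqref{off} and the first bound in \eqref{Hbound}. For the second, the set $\{|s-s_0|<\lambda\}$ over $\cG$ has volume $O(\lambda)$. On its complement $\int W\lesssim\eps(E+\eps)$, and we apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:mu}
If $\kappa_1$ is small, then $\|\mu\|_{H^1}\lesssim1+\|\nabla\mu\|_2+\Theta$.
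\end{lemma}
\begin{proof}
Taking $\mathbf X=\xi$ in \eqref{stress} gives $|\int\mu\,\xi\cdot\nabla\varphi|\lesssim1+\Theta$. Let $\bar\mu$ be the mean of $\mu$. By \eqref{big}, $\|\varphi\|_2\lesssim1$, so $|\int(\mu-\bar\mu)\xi\cdot\nabla\varphi|\lesssim\|\nabla\mu\|_2$ after an integration by parts. Since $|\varphi-(2\psi-1)|\lesssim\sqrt W+W$,
\[
\int\xi\cdot\nabla\varphi=-\int\varphi\Div\xi=2\mathcal H^{d-1}(\Gamma_t)+O(\kappa_1+\sqrt\eps)\gtrsim1 .
\]
This bounds $\bar\mu$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:S}]
Property (S1) holds because $q\in I$ and $-\partial_q^2\omega\simeq1+\delta$ on $I$. For (S2), note that $\sigma(\hat q)(\delta-\xi\cdot\nabla\psi)=e$. As $\je_\Gamma\cdot\xi=0$, also $|\je_\Gamma\cdot\nabla\psi|\lesssim\sqrt{\delta e}$. Thus $|a_\delta\nabla\hat q-\je_\delta|\lesssim\sqrt{\delta\fe}$, and $a_\delta\simeq\delta$. For (S3) we use
\[
\Theta\lesssim1+\int\delta|\nabla q|\lesssim1+\Big(\int a|\nabla r|^2\Big)^{1/2}.
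\]
With constant $Q$ this also shows $\Theta\lesssim1+\sqrt{\cD_0}$. Lemma \ref{lem:mu} then gives $\eps\|\mu\|_{H^1}^2\lesssim1+\cD_0$.

To prove (S4), write \eqref{C3} as $(k-\eps^2\Delta)\varphi=f_0+f_1+f_2$, where
\[
f_0=k\varphi-W'(\varphi)-\frac{\eps\,\partial_\varphi\omega_b}{\sigma(q)},\qquad f_1=\frac{\eps\mu}{\sigma(q)},\qquad f_2=\eps^2\frac{\sigma'(q)}{\sigma(q)}\nabla q\cdot\nabla\varphi .
\]
We have $\|f_0\|_\infty\lesssim1$, $\|f_1\|_6^2\lesssim\eps(1+\cD_0)$ and $\|f_2\|_2^2\lesssim\eps^3\cD_0$. Let $\varphi^{(i)}$ solve $(k-\eps^2\Delta)\varphi^{(i)}=f_i$ with Neumann conditions, and put $U_i=|\varphi^{(i)}|+\eps|\nabla\varphi^{(i)}|$. The resolvent estimates for the Neumann Laplacian \cite[Section 3.1]{Lun} give $\|U_i\|_p\lesssim\|f_i\|_p$ for $2\le p\le\infty$. They also give $\eps^2\|\varphi^{(2)}\|_{H^2}\lesssim\|f_2\|_2$, whence $\|U_2\|_6\lesssim\eps^{-1}\|f_2\|_2$. Therefore
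\[
\delta\le C_2/\eps+\delta',\qquad\delta'=C\eps^{-1}(U_1^2+U_2^2),\qquad\|\delta'\|_3\lesssim1+\cD_0 .
\]
Split $\cB$ according to whether $\delta\le2C_2/\eps$ or $\delta\le2\delta'$. Interpolating with the $L^1$-bound on each part,
\[
\|\one_\cB\delta\|_{6/5}^2\lesssim\eps^{-1/3}E^{5/3}+E^{3/2}(1+\cD_0)^{1/2}\lesssim\cN^2 .\qedhere
\]
\end{proof}

The diffuse interface need not satisfy a uniform trace inequality. The following substitute is enough.

\begin{lemma}\label{lem:trace}
If $0\le F\lesssim\delta^\sharp$ and $F^2\lesssim\delta f$, then $\int|w|F\lesssim\|w\|_{H^1}\big(\|f\|_1^{1/2}+\cN\big)$ for all $w\in H^1(\Omega)$.
\end{lemma}
\begin{proof}
On $\cB$ use $H^1\subset L^6$, \eqref{bad} and (S4). On a line over $\cG$ we have $\int|w|F\,ds\lesssim\sup_s|w|\,(\int f\,ds)^{1/2}$. Integrate over $\cG$ and use \eqref{sup}.
\end{proof}

\subsection{Construction of the comparison fields}
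\begin{lemma}\label{lem:fields}
Let $\kappa_0$ be small and let $h$ be an $L$-height. Then $\Ve$ is Lipschitz, solenoidal and zero on $\partial\Omega$. The function $Q$ takes values in $I$, and $Q$ and $\nabla Q$ are Lipschitz. In the strip $\cS$ we have $\Ve=\ue^-$ and $Q=\hat q$. Moreover,
\begin{gather}
|\nabla\Ve|+|\nabla Q|+\lambda|\nabla^2Q|+L^{-1}|\partial_tQ|\lesssim1,\qquad|Q-\hat q|\lesssim|s|+|h|,\label{f1}\\
|\Ve-\ue|+|Q-\bar q|\lesssim\lambda+N_0,\qquad|\mo(\Ve-\ue)|+|\mo(Q-\bar q)|\lesssim\lambda+N_2,\label{f2}\\
|\nabla\Ve-\nabla\ue^\pm|+|\nabla Q-\nabla q^\pm|\lesssim\lambda+N_1+\one_{\{|s_h|\le5\lambda\}}\qquad\text{on }\{\pm s_h>0\}.\label{f3}
\end{gather}
\end{lemma}
\begin{proof}
The field $\Ve$ is solenoidal because $\mathsf K$ is skew-symmetric. By \eqref{kink}, for $|s|\le\ell$,
\[
\Ve=\ue^-+\Div(\Phi(\tilde s)^2\mathsf K),\qquad Q=\hat q+k^+\Phi(\tilde s)+k^-\Phi(-\tilde s).
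\]
In $\cS$ we have $|\tilde s|\le2\lambda$, which gives the claim about the strip.

Let $P=\Phi(\tilde s)^2-s_+^2$ and $\Psi=(\Phi\Phi')'(\tilde s)$, which is bounded. Note that $|\Phi(\tilde s)-\tilde s_+|+|\Phi\Phi'(\tilde s)-\tilde s_+|\lesssim\lambda$ and $|\Phi\Phi'(\tilde s)|\le|\tilde s|$. Lemma \ref{lem:reg} gives $|P|+|\nabla P|\lesssim\lambda+N_0$, $|\partial_tP|\lesssim\lambda+N_2$, and
\[
\nabla^2P=2(\Psi-\chi)\,\no\otimes\no+O(\lambda+N_1),\qquad\mo\nabla P=2(\Psi-\chi)(\mo s)\,\no+O(\lambda+N_2).
\]
We have $\Psi=\tilde\chi$ for $|s_h|>5\lambda$. So $\Psi\ne\chi$ only where $|s|\le5\lambda+|h|$. There $|\mo s|\lesssim\lambda+N_0$ and $\nabla\ue^+-\nabla\ue^-=2\mathsf K\no\otimes\no+O(\lambda+N_0)$. This proves all statements about $\Ve$.

For $Q$ we argue in the same way, with $\Phi(\pm\tilde s)-s_\pm$ in place of $\nabla P$. The bound on $\nabla^2Q$ holds because $|\nabla^2\tilde s|\lesssim1/\lambda$ where $\Phi'(\pm\tilde s)\neq0$. Finally, $|Q-\bar q|\lesssim\lambda+\kappa_0$, so $Q\in I$ for small $\kappa_0$.
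\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
Extend $H$ to $[-1,0]$ by $H(\cdot,0)$. Apply Lemma \ref{lem:trunc} to $H$ on $\Sigma\times(-1,t)$, after multiplying the time variable by $L$. This defines an $L$-height $h$, and with it $\Ve$, $Q$ and $\cD$. It remains to estimate the derivatives of $H$.

By \eqref{chain},
\[
\partial_t\psi=-\ve\cdot\nabla\psi+m\Div(\psi'(\varphi)\nabla\mu)-m\psi''(\varphi)\nabla\varphi\cdot\nabla\mu .
\]
We differentiate $H$ and let the divergence fall on $\theta_\eps$. Since $m=m_0\eps$, the terms containing $\mu$ are controlled by $\eps|\nabla\mu|(|\nabla\varphi|+\psi'/\eps)\lesssim\sqrt{\eps\delta}\,|\nabla\mu|$. The vectors $\nabla_yX$ are orthogonal to $\no$, and $\partial_tX-\ue=O(|s|)$. Both $\no$ and $\ue$ vary by $O(\eps)$ on the support of the mollifier. Hence \eqref{coer} and \eqref{avg} give
\begin{gather*}
|\nabla H|\lesssim\mathcal AF_1,\qquad|\partial_tH|\lesssim\mathcal A(F_1+F_2),\\
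F_1=\int\big(\sqrt{e\delta}+\eps\delta\big)\,ds,\qquad F_2=\int\big(|\ve-\ue||\nabla\psi|+\sqrt{\eps\delta}\,|\nabla\mu|\big)\,ds .
\end{gather*}
Here $\mathcal A$ denotes averaging over balls of radius $C\eps$ in $\Sigma$, which is bounded on $L^1$ and $L^2$.

By \eqref{f2}, $|\ve-\ue|\le|\ze|+C(\lambda+N_0)$. On $\cG$ we use \eqref{bad}, \eqref{sup} and the maximal inequality. On $\Sigma\setminus\cG$ we use \eqref{bad} and (S4). This gives
\begin{align*}
\|F_1\|_{L^2(\cG)}^2&\lesssim E+\eps^2,&\|F_1\|_{L^1(\Sigma\setminus\cG)}&\lesssim E,\\
\|F_2\|_{L^2(\cG)}^2&\lesssim\cD+\lambda^2+\|h\|_2^2,&\|F_2\|_{L^1(\Sigma\setminus\cG)}&\lesssim E+\cN\sqrt\cD .
\end{align*}
Thus $|\nabla H|+L^{-1}|\partial_tH|\le f'+f''$ with
\[
\|f'\|_2^2+\|f''\|_1\lesssim\cN^2+\eps_*+L^{-2}\big(\cD+\|h\|_2^2\big).
\]
For negative times the right-hand side can be replaced by $E(0)+\eps^2$. Lemma \ref{lem:trunc} and \eqref{Hbound} now yield
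\[
\int_{-1}^t\Big(|\{h\ne H\}|+\|h\|_{H^1}^2+L^{-2}\|\partial_th\|_2^2\Big)d\tau\lesssim\mathcal K(t)+L^{-2}\int_0^t\big(\cD+\|h\|_2^2\big)\,d\tau .
\]
For $L\ge L_0$ the last term in the integral on the right is absorbed. We conclude with
\[
\sup_{[0,t]}\|h\|_2^2\lesssim\int_{-1}^t\big(\|h\|_2^2+\|h\|_2\|\partial_th\|_2\big)\,d\tau\lesssim L\int_{-1}^t\big(\|h\|_2^2+L^{-2}\|\partial_th\|_2^2\big)\,d\tau .\qedhere
\]
\end{proof}

\subsection{The relative energy estimate}
\begin{proof}[Proof of Proposition \ref{prop2}]
We write $\cO$ for any function of time that is bounded in modulus by $C(L\cP+\sqrt{\cP\cD})$. By \eqref{f2} and the maximal inequality, $\|\ze\|_2^2+\|r\|_2^2+L^{-2}\|N_2\|_2^2\lesssim\cP$. Lemma \ref{lem:trace} and \eqref{off} give
\begin{equation}\label{offO}
\int_{\Omega\setminus\cS}L\delta+(|\ze|+|r|)\delta^\sharp=\cO .
\end{equation}

\emph{Step 1: The relative energy.} Put $\Xi=\sigma(Q)\xi$ and
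\[
\mathcal R=\int\tfrac12\rho|\ze|^2+R_Q+e_Q=\mathcal E+\int\tfrac12\rho|\Ve|^2-\rho\ve\cdot\Ve-cQ-\omega_b(\varphi,Q)+\psi\Div\Xi .
\]
By (S1), $\mathcal R\simeq\int|\ze|^2+r^2+\fe_Q$. By \eqref{coer}, each of $\fe_Q$ and $\fe$ is bounded by a multiple of the other plus $C|Q-\hat q|^2\delta$. By \eqref{f1}, \eqref{coer} and \eqref{proj}, $\int|Q-\hat q|^2\delta\lesssim\|h\|_2^2+\min\{\int e_Q,\int e\}$. Together with \eqref{f2} this shows
\begin{equation}\label{equiv}
E\lesssim\mathcal R+\|h\|_2^2+\lambda^2,\qquad\mathcal R\lesssim E+\|h\|_2^2+\lambda^2 .
\end{equation}
We use the energy inequality and test the equations for $\rho\ve$, $\varphi$ and $c$ with $\Ve$, $|\Ve|^2$ and $Q$. We apply \eqref{chain} to the last two terms of $\mathcal R$. We also use
\[
\int(\Div\Xi)\,\Ve\cdot\nabla\psi=\int\big((\Ve\cdot\nabla)\Xi-(\Xi\cdot\nabla)\Ve\big)\cdot\nabla\psi,
\]
which holds because $\Div(\Ve\otimes\Xi-\Xi\otimes\Ve)$ is solenoidal. The result is
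\begin{equation}\label{rel}
\mathcal R(t)-\mathcal R(0)+\int_0^tm\|\nabla\mu\|_2^2\,d\tau\le\int_0^t(\cJ_1+\cJ_2+\cJ_3+\cJ_4)\,d\tau,
\end{equation}
where
\begin{align*}
\cJ_1&=-\int2\eta D\ve:D\ze+\ze\cdot\big(\rho\,\md\Ve+(\bJ\cdot\nabla)\Ve\big),\\
\cJ_2&=-\int a\nabla q\cdot\nabla r+\big(g(\varphi,q)-g(\varphi,Q)\big)\md Q,\\
\cJ_3&=-\int c_\delta\md Q+\eps A(q)\nabla\varphi\otimes\nabla\varphi:\nabla\Ve+\big(\partial_t\Xi+(\Ve\cdot\nabla)\Xi-(\Xi\cdot\nabla)\Ve+\ze\Div\Xi\big)\cdot\nabla\psi,\\
\cJ_4&=-m\int\nabla\mu\cdot\nabla\big(\psi'(\varphi)\Div\Xi-\zeta'(\varphi)(\omega^+-\omega^-)(Q)\big).
\end{align*}

\emph{Step 2: The bulk terms.} Let
\[
\mathfrak m=|\psi-\tilde\chi|+W(\varphi)+\one_{\{|s_h|\le5\lambda\}}+\lambda^2+N_1^2 .
\]
By \eqref{off}, $\int\mathfrak m\lesssim\cP$. On $\{\pm s_h>0\}$ we have $\min\{|\varphi\mp1|^2,1\}\lesssim\mathfrak m$, and every fixed Lipschitz function that vanishes on $\Omega_t^\pm$ is $O(|h|)=O(\sqrt{\mathfrak m})$ there. The functions $\mo\ue$ and $\mo\bar q$ are Lipschitz, because by \eqref{S2} they do not jump across $\Gamma_t$.

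Let $\mathsf T_\psi=\psi\mathsf T^++(1-\psi)\mathsf T^-$. By \eqref{f3} and the preceding remarks, $2\eta D\Ve-\mathsf T_\psi=O(\sqrt{\mathfrak m})$ up to a multiple of $\mathrm{Id}$. By \eqref{S1} and \eqref{f2},
\[
\Div\mathsf T_\psi=\jump{\mathsf T}\nabla\psi+\rho\,\mo\ue+O(\sqrt{\mathfrak m}),\qquad\md\Ve=\mo\ue+O(\lambda+N_2+|\ve-\ue|).
\]
Moreover $\|\bJ\|_2^2\lesssim\eps\cD$. Since $\ze$ is solenoidal and vanishes on $\partial\Omega$, integration by parts gives
\begin{equation}\label{J1}
\cJ_1=-\int2\eta|D\ze|^2+\int\ze\cdot\jump{\mathsf T}\nabla\psi+\cO .
\end{equation}

For the surfactant let $\je=\psi\je^++(1-\psi)\je^-+\je_\delta$. Its normal component vanishes on $\partial\Omega$. By \eqref{f3}, (S2) and the identity $Q=\hat q$ in $\cS$,
\[
|a\nabla Q-\je|^2\lesssim a\,\big(\mathfrak m+r^2+\fe+\delta\one_{\Omega\setminus\cS}\big),\qquad\text{so}\qquad\int(a\nabla Q-\je)\cdot\nabla r=\cO .
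\]
The field $\je_\delta$ is a skew-symmetric matrix applied to $\nabla\psi$. Hence no second derivatives of $\psi$ occur in its divergence, and \eqref{S1} gives
\begin{gather*}
\Div\je=\mathbf b\cdot\nabla\psi+\partial_qg(\varphi,Q)\,\mo\bar q+O(\sqrt{\mathfrak m}),\\
\mathbf b=\jump{\je}+\xi\Div\je_\Gamma+(\je_\Gamma\cdot\nabla)\xi-\je_\Gamma\Div\xi-(\xi\cdot\nabla)\je_\Gamma .
\end{gather*}
On the other hand, by (A3) and \eqref{f2},
\[
\big(g(\varphi,q)-g(\varphi,Q)\big)\md Q=r\,\partial_qg(\varphi,Q)\,\mo\bar q+O\big(r^2+|r|(\lambda+N_2+|\ve-\ue|)\big).
\]
Therefore
\begin{equation}\label{J2}
\cJ_2=-\int a|\nabla r|^2+\int r\,\mathbf b\cdot\nabla\psi+\cO .
\end{equation}

\emph{Step 3: The interfacial terms.} We collect
\[
\mathcal I=\cJ_3+\int\ze\cdot\jump{\mathsf T}\nabla\psi+\int r\,\mathbf b\cdot\nabla\psi .
\]
The contribution of $\Omega\setminus\cS$ is $\cO$ by (S1), \eqref{f1} and \eqref{offO}. In $\cS$ the comparison fields are the fixed smooth functions $\ue^-$ and $\hat q$. Let a dot denote $\partial_t+\ue^-\cdot\nabla$, and write $\dot q$ for this derivative of $\hat q$. In this step $A,B,\sigma$ and their derivatives are evaluated at $\hat q$ unless an argument is shown, and so are $\Ye,S,\Ze$. Put
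\begin{gather*}
G=(\partial_ju^-_i)_{ij},\qquad\nu=\no\cdot G\no,\qquad\alpha=\tfrac12\Big(\frac{A'}A-\frac{B'}B\Big),\qquad\beta=\alpha\dot q-\nu,\\
\mathfrak d=\tfrac\eps2A(q)|\nabla\varphi|^2-\tfrac1\eps B(q)W(\varphi).
\end{gather*}
The quantity $\mathfrak d$ is the equipartition defect. On $\Gamma_t$ we have
\begin{equation}\label{onG}
\dot\xi=\nu\no-G^\top\no,\qquad\mathbf b\cdot\no=\jump\je\cdot\no+\Div_\Gamma\je_\Gamma=-\sigma''\dot q+\sigma'\nu .
\end{equation}
The first identity holds because $\dot s=0$ on $\Gamma_t$, so that $\nabla\dot s=\dot\no+G^\top\no$ is normal. The second is \eqref{S4} with $\Div_\Gamma\ue=-\nu$.

In $\cS$ the integrand of $\mathcal I$ is $\ze\cdot\mathbf F+\Pi+\beta\mathfrak d$, where
\begin{align*}
\mathbf F&=-c_\delta\nabla\hat q+(\jump{\mathsf T}-\Div\Xi\ \mathrm{Id})\nabla\psi,\\
\Pi&=-c_\delta\dot q-\eps A(q)\nabla\varphi\cdot G\nabla\varphi-(\dot\Xi-G\Xi-r\mathbf b)\cdot\nabla\psi-\beta\mathfrak d .
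\end{align*}
By (S1), $|\mathbf F|\lesssim\delta^\sharp$ and $|\Pi|\lesssim\delta+|r|\delta^\sharp$. Where $|r|>1$ or $|\varphi|\ge1$ we have $\delta\lesssim\fe$. By Lemma \ref{lem:trace}, this set contributes $\cO$ to the integral of $\ze\cdot\mathbf F+\Pi$.

Elsewhere, $\mathbf F$ and $\Pi$ are quadratic forms in $(\Ye,S)$ whose coefficients are smooth in $(x,t,r)$. At $s=0$, $r=0$, $\Ye=S\no$, the stress balance \eqref{S3} gives
\[
\mathbf F=\frac{S^2}\sigma\big(\nabla_\Gamma\sigma-\sigma(\Div_\Gamma\no)\no+\jump{\mathsf T}\no\big)=0 .
\]
So $|\mathbf F|^2\lesssim\delta\fe$ by \eqref{coer}, and Lemma \ref{lem:trace} bounds the integral of $\ze\cdot\mathbf F$ by $\cO$. The other term is
\begin{align*}
\Pi={}&\frac{\dot q}2\Big(\frac{A'(q)}A|\Ye|^2+\frac{B'(q)}BS^2\Big)-\frac{A(q)}A\Ye\cdot G\Ye-S\Big(\frac{\sigma'}\sigma\dot q\,\xi+\dot\xi-G\xi-\frac r\sigma\mathbf b\Big)\cdot\Ye\\
&-\frac\beta2\Big(\frac{A(q)}A|\Ye|^2-\frac{B(q)}BS^2\Big).
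\end{align*}
We insert $\Ye=S\xi+\Ze$ and $q=\hat q+r$ and expand in $(\Ze,r)$. From $\sigma^2=AB$ we have
\[
\frac{\sigma'}\sigma=\frac{A'}A-\alpha=\frac{B'}B+\alpha,\qquad\frac{\sigma''}\sigma=\frac12\Big(\frac{A''}A+\frac{B''}B\Big)-\alpha^2 .
\]
The term of order zero is
\[
S^2\Big[\tfrac12\Big(\frac{B'}B\dot q+\beta\Big)(1-|\xi|^2)-\dot\xi\cdot\xi\Big]=O(s^2S^2),
\]
because $\dot\xi\cdot\xi=\phi(s)\phi'(s)\dot s$. On $\Gamma_t$, by \eqref{onG}, the coefficient of $S\Ze$ is
\[
(\alpha\dot q-\beta)\no-G^\top\no-\dot\xi=0,
\]
and the coefficient of $rS^2$ is
\[
\frac{\dot q}2\Big(\frac{A''}A+\frac{B''}B\Big)-\frac{A'}A\nu+\frac{-\sigma''\dot q+\sigma'\nu}\sigma-\alpha\beta=\alpha^2\dot q-\alpha\nu-\alpha\beta=0 .
\]
Off $\Gamma_t$ these two coefficients are therefore $O(|s|)$. Hence $|\Pi|\lesssim|\Ze|^2+(s^2+r^2)S^2\lesssim\fe$, and we have proved
\begin{equation}\label{I}
\mathcal I=\int_\cS\beta\mathfrak d+\cO .
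\end{equation}

\emph{Step 4: The equipartition defect.} Let $\gamma$ be $1$-Lipschitz and supported in $[-2\lambda,2\lambda]$, with $\gamma(\tau)=\tau$ for $|\tau|\le\lambda$. In \eqref{stress} take $\mathbf X=\beta\gamma(s_h)\no$. Then
\[
|\mathbf X|\lesssim\lambda,\qquad\nabla\mathbf X=\beta\gamma'(s_h)\,\no\otimes(\no-\nabla h)+O(\lambda).
\]
The gradient $\nabla h$ of the extended function is orthogonal to $\no$. Let $\nabla^\top\varphi$ be the part of $\nabla\varphi$ orthogonal to $\no$. Then
\begin{align*}
\big(\omega_\delta\mathrm{Id}-\eps A(q)\nabla\varphi\otimes\nabla\varphi\big):\no\otimes(\no-\nabla h)
&=-\mathfrak d+\eps A(q)\big(|\nabla^\top\varphi|^2+\partial_s\varphi\,\nabla^\top\varphi\cdot\nabla h\big)\\
&=-\mathfrak d+O(e+|\nabla h|^2\delta).
\end{align*}
By \eqref{proj}, $\int|\nabla h|^2\delta\lesssim\cP$. The region outside $\cS$ is again covered by (S1) and \eqref{offO}. Thus
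\[
\Big|\int_\cS\beta\mathfrak d\Big|\lesssim\cO+\lambda(1+\Theta)+\lambda\int_{\{|s_h|\le2\lambda\}}|\mu||\nabla\varphi| .
\]
By \eqref{sup} and $\|\nabla\varphi\|_2^2\lesssim1/\eps$, the last integral is $O(\sqrt{\lambda/\eps}\,\|\mu\|_{H^1})$. Lemma \ref{lem:mu} and (S3) give $\Theta+\|\mu\|_{H^1}\lesssim1+\Upsilon\sqrt\cD$. Since
\[
\lambda^{3/2}\eps^{-1/2}\lesssim\eps_*,\qquad\lambda^3\eps^{-1}\Upsilon^2\lesssim\eps_*+\eps^{1/5}|\log\eps|^3E^{7/5}\lesssim\cP,
\]
we conclude from \eqref{I} that $\mathcal I=\cO$.

\emph{Step 5: The Cahn--Hilliard flux.} Put $k_1=\Div(\sigma(\hat q)\xi)$ and $k_2=(\omega^--\omega^+)(\hat q)$, and let
\[
\widehat\cJ_4=-m\int\nabla\mu\cdot\nabla\big(\psi'(\varphi)k_1+\zeta'(\varphi)k_2\big).
\]
The integrand of $\cJ_4-\widehat\cJ_4$ vanishes in $\cS$. Outside $\cS$, by \eqref{f1}, it is bounded by a multiple of $\eps|\nabla\mu|(|\nabla\varphi|+\sqrt W/\lambda)\lesssim\sqrt{\eps\delta}\,|\nabla\mu|$. So $\cJ_4-\widehat\cJ_4=\cO$ by \eqref{off}.

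A direct estimate of $\widehat\cJ_4$ would leave an error of order one. We show instead that it is nearly the time derivative of a small quantity. Let $\Lambda$ be smooth, equal to $(1+\varphi)/2$ on $[-1,1]$, and locally constant for $|\varphi|\ge2$. Define
\[
\mathcal C=\int(\psi-\Lambda)(\varphi)\,k_1+(\zeta-\Lambda)(\varphi)\,k_2 .
\]
We have $|\psi-\Lambda|+|\zeta-\Lambda|\lesssim\min\{\sqrt W,1\}$, so $|\mathcal C|\lesssim\lambda+\sqrt{\eps E}$ by \eqref{Hbound}. By \eqref{chain},
\[
\mathcal C'-\widehat\cJ_4=\int(\psi-\Lambda)\md k_1+(\zeta-\Lambda)\md k_2+m\nabla\mu\cdot\nabla\big(\Lambda'(\varphi)(k_1+k_2)\big).
\]
The first two terms are bounded by $C\int\min\{\sqrt W,1\}(1+|\ze|)\lesssim\cP$. As $\Lambda''=0$ on $[-1,1]$, \eqref{coer} bounds the third by $C\sqrt{\cD(\eps+E)}$. Hence $\cJ_4=\mathcal C'+\cO$.

\emph{Step 6: Conclusion.} By Korn's inequality,
\[
\cD\lesssim\int2\eta|D\ze|^2+a|\nabla r|^2+m|\nabla\mu|^2+\cP .
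\]
We insert \eqref{J1}, \eqref{J2} and Steps 4 and 5 into \eqref{rel} and use \eqref{equiv}. Young's inequality absorbs the term $\sqrt{\eps E(t)}$ coming from $\mathcal C(t)$. This gives the assertion.
\end{proof}

\section{The sharp interface limit of Model D}\label{sec:D}
Section \ref{sec:C} used the choice of $A$, $B$ and $a_\delta$ only through Lemma \ref{lem:S}. For Model D no bound on $q$ is available, and $B(q)$ may become negative. This is compensated by the fact that $c_\delta$ contains no gradient term, which allows a smaller weight $\delta^\sharp$.

\begin{lemma}\label{lem:SD}
Under Assumptions \ref{ass} and \ref{assD}, properties (S1)--(S4) hold for Model D with $\delta^\sharp=\eps^{-1}W(\varphi)+|\nabla\psi|$.
\end{lemma}
\begin{proof}
(S1) The derivative $B'$ is bounded, which gives the upper bounds. Since $B''\le0$ is negative on a neighborhood of $I$ and has compact support,
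\[
R_Q\simeq r^2+\eps^{-1}W\min\{r^2,1\}.
\]
By \eqref{coer}, $\delta\lesssim\eps^{-1}W+e_Q$. Hence $e_Q+R_Q\simeq r^2+\fe_Q$.

(S2) Clearly $a_\delta\lesssim\delta$. If $\widehat M\equiv0$, then $a_\delta$ and $\je_\delta$ vanish. So let $\widehat M\simeq1$. Where $|\varphi|\ge1$ we have $\je_\delta=0$ and $a_\delta^2\lesssim a\delta\lesssim a\,e$. Where $|\varphi|<1$, evaluate $\sigma,S,\Ye,\Ze$ at $\hat q$. Then $a_\delta=\widehat M(q)S^2/\sigma^2\simeq S^2$ and
\[
a_\delta\nabla\hat q-\je_\delta=\frac S{\sigma^2}\big(\widehat M(q)S-\widehat M(\hat q)\,\xi\cdot\Ye\big)\nabla\hat q+\frac S\sigma(\je_\Gamma\cdot\Ze)\,\xi=O(S\sqrt\fe).
\]

(S3) We have $|\omega_\delta|+|c_\delta||\nabla q|\lesssim\delta+\eps^{-1}W(|r|+|\nabla r|)$. By (II.A2), $W^2\lesssim W+w_*^2$. Thus \eqref{big} gives $\|\eps^{-1}W\|_2\lesssim\Upsilon$.

(S4) Let $F=\one_\cB(|\nabla\psi|+\eps^{-1}W\one_{\{|\varphi|\le3\}})$. Then $F\lesssim\delta$ and $F^2\lesssim\delta/\eps$ on $\cB$, so
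\[
\|F\|_{6/5}^2\le\|F\|_1^{4/3}\|F\|_2^{2/3}\lesssim\eps^{-1/3}E^{5/3}.
\]
Where $|\varphi|>3$ we have $W\lesssim w_*$, and \eqref{big} gives
\[
\|\eps^{-1}w_*\|_{6/5}^2\le\eps^{-2}\|w_*\|_1^{8/5}\|w_*\|_6^{2/5}\lesssim\eps^{-3/5}E^{9/5}.
\]
Both bounds are $O(E(1+\eps^{-3/4}E))=O(\cN^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
With Lemma \ref{lem:SD} in place of Lemma \ref{lem:S}, Section \ref{sec:C} proves (i).

For (ii) we use \cite[Theorem 1.3]{AGW}. Under \cite[Assumption 1.2]{AGW}, it provides a global weak solution satisfying the energy inequality for all data $\ve_0\in L^2_\sigma$, $q_0\in L^2$ and $\varphi_0\in H^2$ with $\partial_n\varphi_0=0$. We check that assumption, in whose notation $h=B$, $f=-B'$, $d=B-qB'$ and $G'=q\,(g^+)'$.
\begin{itemize}[leftmargin=*]
\item The function $h$ is concave, and $f$ is smooth and non-decreasing.
\item The function $d$ is constant for large $|q|$, and concavity gives $d\ge B(0)>0$.
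\item The function $G$ is strictly convex, and $G'(q)/q$ lies between positive constants.
\item For fixed $\eps$, the viscosity and the mobilities are continuous and lie between positive constants.
\item The potential satisfies $|\varphi|/C-C\le W\le C(1+|\varphi|)$, and $W'$ is bounded.
\end{itemize}
For equal densities, the additional terms in the momentum equation of \cite{AGW} vanish. The capillary force is written there as $(\mu-\eps^{-1}B(q)W')\nabla\varphi=-\eps\Delta\varphi\nabla\varphi$, which equals $-\Div(\eps\nabla\varphi\otimes\nabla\varphi)$ up to a gradient. So these solutions are weak solutions in the sense of Definition \ref{def:weak}. We take the data of Remark \ref{rem:data} and apply (i) with $T'=T$.
\end{proof}

\end{document}
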